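\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newenvironment{cproof}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\NP}{\textup{\textsf{NP}}}
\newcommand{\FPT}{\textup{\textsf{FPT}}}
\newcommand{\W}[1]{\textup{\textsf{W[#1]}}}
\newcommand{\Con}{\textup{\textsc{$\Hc$-Contraction}}}
\newcommand{\Id}{\textup{\textsc{$\Hc$-Identification}}}

\title{A Lewis--Yannakakis Theorem for Contraction and Identification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph class $\Hc$, the \Con{} problem asks whether an $n$-vertex graph can be turned into a member of $\Hc$ by at most $k$ edge contractions. In \Id{}, non-adjacent vertices may be merged as well. We prove that \Con{} is \NP-hard for \emph{every} class that is hereditary or closed under contraction and that contains infinitely many, but not all, connected graphs. This is the analogue for contraction of the 1980 theorem of Lewis and Yannakakis on vertex deletion. We prove the same for \Id{} when the connected graphs in $\Hc$ have unbounded degree. For connected inputs we obtain two dichotomies for identification. The first separates polynomial time from \NP-hardness for all contraction-closed subclasses of chordal graphs. The second separates \FPT{} from \W{1}-hardness for the parameter $n-k$, for all decidable classes of unbounded degree as above. Finally, we show that identification to chordal graphs is \W{2}-hard when parameterized by $k$, which answers a question of Golovach, Morelle and Paulusma.
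\end{abstract}

\section{Introduction}

To \emph{identify} two vertices of a graph is to merge them into one vertex that inherits the neighbors of both. If the two vertices are adjacent, the operation is an \emph{edge contraction}. Each graph class $\Hc$ gives rise to two decision problems, \Id{} and \Con{}. In both we are given an $n$-vertex graph $G$ and an integer $k\geq 0$, and we ask whether at most $k$ operations of the respective kind turn $G$ into a member of $\Hc$.

The corresponding problem for vertex deletion is well understood. A class is \emph{hereditary} if it is closed under vertex deletion. Lewis and Yannakakis~\cite{LY80} proved that vertex deletion to $\Hc$ is \NP-hard for every infinite hereditary class other than the class of all graphs. Khot and Raman~\cite{KR02} later classified the same problems under the dual parameter $n-k$.

For contraction, the known general theorems need further assumptions. Watanabe, Ae and Nakamura~\cite{WAN83} proved \NP-hardness for classes characterized by finitely many $3$-connected obstructions. Asano and Hirata~\cite{AH83} proved it for non-trivial classes that are closed under contraction and determined by their biconnected components. Many classes, such as those of bounded degree, bounded pathwidth or bounded diameter, are not of this kind, and much of the later work treats one class at a time. Examples are paths and cycles~\cite{BV87}, complete graphs~\cite{Ep09} and bipartite graphs~\cite{HHLP13}. In 2023, Chakraborty and Sandeep~\cite{CS23} settled the hereditary classes defined by a \emph{single} forbidden induced subgraph $F$: the problem is \NP-complete unless $F$ is $K_1$ or $K_2$.

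For identification, Golovach, Morelle and Paulusma~\cite{GMP26} studied ten contraction-closed subclasses of chordal graphs. Two of these, paths (see also~\cite{Vi13}) and linear forests, give problems solvable in polynomial time. The other eight give \NP-complete problems, and under the parameter $n-k$ five of them are \FPT{} and three are \W{1}-hard. Under the parameter $k$ they left two cases open, one of which is the class of all chordal graphs. This raises the following question:

\smallskip\noindent
\emph{Is the complexity of contraction and identification governed by general theorems, as it is for vertex deletion?}

\medskip\noindent
\textbf{Our Results.}
We call a class \emph{closed} if it is hereditary or closed under edge contraction. We call it \emph{non-trivial} if it contains infinitely many connected graphs, but not all connected graphs. Our main result needs no other assumption.

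\begin{theorem}\label{t-main}
For every non-trivial closed class $\Hc$, \Con{} is \NP-hard, even on connected graphs.
\end{theorem}

If membership in $\Hc$ is in \NP{}, the problem is therefore \NP-complete. Theorem~\ref{t-main} removes the assumption on biconnected components from the theorem of Asano and Hirata. It also extends the theorem of Chakraborty and Sandeep from one forbidden induced subgraph to arbitrary non-trivial hereditary classes. The word ``connected'' in the definition of non-triviality cannot be dropped: contraction to graphs whose components have at most $c$ vertices is easy for every $c$.

Both operations preserve connectivity, so for connected inputs only the connected members of $\Hc$ matter. We therefore say that $\Hc$ has \emph{bounded degree}, or \emph{bounded clique number}, if its connected members do. The class of paths shows that Theorem~\ref{t-main} fails for identification, unless $\mathsf{P}=\NP$. We prove that it can only fail for classes of bounded degree.

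\begin{theorem}\label{t-id}
Let $\Hc$ be a non-trivial closed class, and consider \Id{} on connected graphs.
\begin{itemize}
\item[(a)] If $\Hc$ has unbounded degree, then the problem is \NP-hard.
\item[(b)] If $\Hc$ has bounded degree and is a contraction-closed class of chordal graphs, then the problem is solvable in polynomial time.
\item[(c)] If $\Hc$ has unbounded degree and is decidable, then the problem parameterized by $n-k$ is \FPT{} when $\Hc$ contains all complete graphs, and \W{1}-hard otherwise.
\end{itemize}
\end{theorem}

See Table~\ref{tab} for a summary. Parts (a) and (b) classify all contraction-closed subclasses of chordal graphs, since the algorithm for (b) does not use non-triviality. Part (c) is an analogue of the theorem of Khot and Raman. For the parameter $k$ we do not obtain a classification. We do prove \W{2}-hardness for every non-trivial hereditary class that is closed under adding a universal vertex and under gluing along cliques (Theorem~\ref{t-w2}). This covers perfect graphs, even-hole-free graphs and chordal graphs, and so settles the chordal case left open in~\cite{GMP26}.

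\begin{table}[t]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
non-trivial closed class $\Hc$ & contraction & identification & identification, by $n-k$\\
\hline
bounded degree & \NP-hard & $\mathsf{P}^{\,\dagger}$ & $\mathsf{P}^{\,\dagger}$\\
\hline
unbounded degree, bounded clique number & \NP-hard & \NP-hard & \W{1}-hard\\
\hline
unbounded clique number & \NP-hard & \NP-hard & \FPT\\
\hline
\end{tabular}
\caption{Results for connected inputs. Entries marked $\dagger$ are for contraction-closed classes of chordal graphs. The last column assumes that $\Hc$ is decidable.}\label{tab}
\end{table}

\medskip\noindent
\textbf{Methods.}
A merged vertex, unlike a deleted one, stays in the graph, and we know almost nothing about which neighborhoods an arbitrary class allows it to have. We split the classes into four types and control the merged vertices differently in each.

If $\Hc$ has bounded degree, we insert the gadget of Brouwer and Veldman~\cite{BV87} at a place that is extremal over all large connected members of $\Hc$. Any unintended contraction would produce a more extremal place. If $\Hc$ has unbounded degree but bounded clique number, then Ramsey's theorem turns any good solution into a large independent set. In the other two cases $\Hc$ contains all complete graphs. If it misses a graph with a universal vertex, we arrange for one contraction to act as exactly two vertex deletions. If it does not, we use a minimal obstruction to encode \textsc{Set Cover}.

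\medskip\noindent
\textbf{Paper Organization.}
Section~\ref{s-pre} contains notation and basic facts. Sections~\ref{s-deg}, \ref{s-star} and~\ref{s-clique} treat the three rows of Table~\ref{tab}, with lower bounds before algorithms. Theorems~\ref{t-main} and~\ref{t-id} are deduced at the end of Section~\ref{s-clique}. Section~\ref{s-future} lists some remaining questions.

\section{Preliminaries}\label{s-pre}

Graphs are finite, simple and non-empty, and classes are closed under isomorphism. We write $[r]=\{1,\ldots,r\}$. The closed neighborhood of a vertex $v$ in a graph $G$ is $N_G[v]$, and $N_G[U]=\bigcup_{v\in U}N_G[v]$. A vertex $v$ is \emph{universal} if $N_G[v]=V(G)$. Two disjoint vertex sets are \emph{complete} to each other if all edges between them are present. We write $\overline{G}$ for the complement of $G$ and $\alpha(G)$ for its independence number. A graph is \emph{chordal} if all its induced cycles are triangles. Every chordal graph has a \emph{simplicial} vertex, that is, one whose neighbors form a clique.

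We let $F^+$ be the graph obtained from $F$ by adding a universal vertex, and for a class $\Hc$ we put
\[\Hc^-=\{F\mid F^+\in\Hc\}.\]
A \emph{star} is $K_1$ or a graph $F^+$ with $F$ edgeless.

A \emph{homomorphism} $G\to H$ maps adjacent vertices to adjacent vertices. A \emph{reflexive homomorphism} maps adjacent vertices to equal or adjacent vertices. Every graph $D$ has a \emph{core}: a subgraph $C$ with $D\to C$ such that every homomorphism $C\to C$ is an automorphism (see~\cite{HN04}).

An \emph{$H$-witness structure} of $G$ is a partition of $V(G)$ into non-empty \emph{bags} $W(x)$, $x\in V(H)$, such that an edge of $G$ joins distinct bags $W(x)$ and $W(y)$ exactly when $xy\in E(H)$. The graph $G$ can be identified to $H$ if and only if it has an $H$-witness structure. It can be contracted to $H$ if and only if it has one whose bags induce connected subgraphs. In both cases the number of operations is $|V(G)|-|V(H)|$. A vertex of $G$ is \emph{touched} if its bag has at least two vertices. The following facts are immediate.

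\begin{observation}\label{o-basic}
Let $H$ be obtained from $G$ by at most $k$ identifications.
\begin{itemize}
\item[(i)] At most $2k$ vertices are touched, and the other vertices induce the same graph in $G$ and in $H$.
\item[(ii)] If $G$ is connected, then so is $H$. If $W(x)$ contains a universal vertex of $G$, then $x$ is universal in $H$.
\item[(iii)] Choosing one vertex from each bag gives an injective homomorphism $\overline{H}\to\overline{G}$. In particular, $\alpha(H)\leq\alpha(G)$.
\end{itemize}
\end{observation}

We use three known results. The first follows from the Erd\H{o}s--Szekeres bound on Ramsey numbers, as $\binom{a+r-1}{r-1}\leq (a+1)^{r-1}$.

\begin{proposition}[\cite{ES35}]\label{p-ramsey}
Let $r\geq 2$. A graph $G$ with no clique of size $r$ has fewer than $(\alpha(G)+1)^{r-1}$ vertices.
\end{proposition}

\begin{proposition}[\cite{Ha99,Zu07}]\label{p-is}
For every $0<\varepsilon<1/2$, it is \NP-hard to distinguish $N$-vertex graphs $X$ with $\alpha(X)\geq N^{1-\varepsilon}$ from those with $\alpha(X)\leq N^{\varepsilon}$.
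\end{proposition}

\begin{proposition}[\cite{BGLR93}]\label{p-sc}
For every constant $c\geq 1$, the following is \NP-hard. Given a family of subsets of a finite universe and an integer $\ell$, distinguish the case that at most $\ell$ of the sets cover the universe from the case that every cover has more than $c\ell$ sets.
\end{proposition}

The next lemma lets us treat the two kinds of closed classes together.

\begin{lemma}\label{l-closed}
Let $\Hc$ be a closed class.
\begin{itemize}
\item[(i)] The class $\Hc^-$ is hereditary.
\item[(ii)] If $\Hc$ has unbounded degree, then it contains all stars or all complete graphs.
\item[(iii)] If $K_r\notin\Hc$, then no connected graph in $\Hc$ has a clique of size $r$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Deleting a vertex of $F$ from $F^+$ gives the same graph as contracting the edge from that vertex to the added universal vertex.

(ii) Let $v$ be a vertex of degree $d\geq2$ in a connected graph $H\in\Hc$. If $\Hc$ is hereditary, then the neighbors of $v$ induce a graph in $\Hc^-$. If $\Hc$ is closed under contraction, take a spanning tree of $H$ that contains all edges at $v$. It has at least $d$ leaves, and contracting its non-leaf vertices to one vertex makes that vertex universal. In both cases $\Hc^-$ contains a graph on at least $d$ vertices. By (i) and Proposition~\ref{p-ramsey}, $\Hc^-$ contains all edgeless graphs or all complete graphs. Also $K_1\in\Hc$, as $\Hc$ is closed.

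(iii) A connected graph with a clique of size $r$ has $K_r$ as an induced subgraph. It can also be contracted to $K_r$, by repeatedly contracting an edge with exactly one end in the clique.
\end{proof}

All graphs $G$ built in our reductions are connected. In Sections~\ref{s-star} and~\ref{s-clique}, each reduction builds an instance $(G,k)$ such that $k$ \emph{contractions} suffice if the original instance is positive, and $k$ \emph{identifications} do not suffice if it is negative. Such a reduction proves hardness of both problems.

\section{Contraction and Identification to Classes of Bounded Degree}\label{s-deg}

For these classes the two operations behave differently.

\subsection{Algorithmic Lower Bound}

The following theorem needs no closure assumption.

\begin{theorem}\label{t-deg}
Let $\Hc$ be a class of bounded degree that contains infinitely many connected graphs. Then \Con{} is \NP-hard, even for a fixed value of $n-k$.
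\end{theorem}

\begin{proof}
Let $\Delta$ bound the degrees of the connected graphs in $\Hc$. Let $\Fc$ be the non-empty class of connected graphs in $\Hc$ with at least $\Delta+2$ vertices. A connected graph $G$ can be contracted to a member of $\Fc$ if and only if at most $n-\Delta-2$ contractions turn it into a member of $\Hc$. We show that this is \NP-hard to decide.

A \emph{frame} of a graph $F$ is a clique $U$ with $|U|\geq 2$ such that $N_F[u]\cup N_F[v]=N_F[U]$ for all distinct $u,v\in U$. In particular, the two ends of any edge form a frame. For a frame $U$, let
\[Z(U)=V(F)\setminus N_F[U]\qquad\text{and}\qquad P(u)=N_F[U]\setminus N_F[u]\quad\text{for }u\in U.\]
The sets $P(u)$ are pairwise disjoint and disjoint from $U$. A \emph{defect} of $U$ is a pair of non-adjacent vertices that lie in two different sets $P(u)$ and $P(v)$.

Among all graphs $H\in\Fc$ and all frames $U$ of $H$, choose a pair such that
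\begin{itemize}
\item[(F1)] $z=|Z(U)|$ is minimum;
\item[(F2)] subject to (F1), $r=|U|$ is maximum;
\item[(F3)] subject to (F1) and (F2), the number of defects of $U$ is minimum.
\end{itemize}
This is possible because frames have at most $\Delta+1$ vertices. The pair depends only on $\Hc$. Write $U=\{u_1,\ldots,u_r\}$, $Z=Z(U)$ and $P_i=P(u_i)$.

No vertex $x$ of a graph $F\in\Fc$ is universal. As $F$ is connected, $x$ has a neighbor $y$ with a neighbor outside $N_F[x]$. Applying (F1) to the frame $\{x,y\}$ gives
\begin{equation}\label{e-vertex}
|V(F)\setminus N_F[x]|>z\qquad\text{for all $F\in\Fc$ and $x\in V(F)$.}
\end{equation}

We reduce from the \NP-complete problem \textsc{Set Splitting}~\cite{GJ79}. Given a family $\Ec$ of subsets of a set $Q$, it asks for a partition of $Q$ into $Q_1$ and $Q_2$ such that every $e\in\Ec$ meets both parts. We construct $G$ from $H$ as follows.
\begin{itemize}
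\item Add the elements of $Q$ as new vertices, and make $Q$ complete to $U$.
\item For $i\in\{1,2\}$ and $e\in\Ec$, add a set $S_{i,e}$ of $\Delta+2$ new vertices that is complete to $e$. Let $S_i=\bigcup_{e\in\Ec}S_{i,e}$.
\item Let $X_i=P_i\cup S_i$ for $i\in\{1,2\}$, and $X_i=P_i$ for $3\leq i\leq r$. For $i\in\{1,2\}$ and every $j\in[r]\setminus\{i\}$, make $S_i$ complete to $X_j\cup\{u_j\}$.
\end{itemize}
Then $U$ is a frame of $G$, with $V(G)\setminus N_G[U]=Z$ and $N_G[U]\setminus N_G[u_i]=X_i$. It has the same defects in $G$ as in $H$.

Suppose that $(Q_1,Q_2)$ is a solution. For $i\in\{1,2\}$, the set $\{u_i\}\cup Q_i\cup S_i$ is connected, and all its neighbors in $V(H)$ belong to $N_H[u_i]$. Since $u_1$ and $u_2$ are adjacent, contracting these two sets gives $H\in\Fc$.

Conversely, suppose that $G$ can be contracted to some $F\in\Fc$. Let $\varphi(v)$ be the vertex of $F$ whose bag contains $v$. Put $a_i=\varphi(u_i)$ and $A=\{a_1,\ldots,a_r\}$.

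\begin{claim}\label{c-frame}
The set $A$ is a frame of $F$ with $|A|=r$ and $|Z(A)|=z$. The bag of every vertex of $P(a_i)$ is contained in $X_i$. Moreover, $\varphi$ maps every defect of $U$ to a defect of $A$.
\end{claim}

\begin{cproof}
Let $i\neq j$ and $Y=V(F)\setminus(N_F[a_i]\cup N_F[a_j])$. The bag of a vertex of $Y$ avoids $N_G[u_i]\cup N_G[u_j]$, so it is contained in $Z$. Hence $Y\subseteq\varphi(Z)$ and $|Y|\leq z$. By~\eqref{e-vertex}, $a_i\neq a_j$. So $\{a_i,a_j\}$ is a frame, and $|Y|\geq z$ by (F1). Thus $Y=\varphi(Z)$, and this set has size $z$. As this holds for all $i\neq j$, the set $A$ is a frame of size $r$ with $Z(A)=\varphi(Z)$.

The bag of a vertex of $P(a_i)$ avoids both $N_G[u_i]$ and $Z$, so it is contained in $X_i$. It follows that every defect of $A$ is the image of a defect of $U$. By (F3), $A$ has at least as many defects as $U$. Hence every defect of $U$ is mapped to a defect of $A$.
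\end{cproof}

\begin{claim}\label{c-bag}
Let $s\in S_i$ for some $i\in\{1,2\}$, and let $t\notin Q$ be a neighbor of $s$. Then $\varphi(s)\neq\varphi(t)$.
\end{claim}

\begin{cproof}
Suppose that $\varphi(s)=\varphi(t)=x$. We have $t\in X_j\cup\{u_j\}$ for some $j\neq i$. So the bag of $x$ is contained in none of $X_1,\ldots,X_r$. By Claim~\ref{c-frame}, $x$ belongs to no defect of $A$, and therefore $t$ belongs to no defect of $U$. Hence $t$ is adjacent to all of $X_i\cup\{u_i\}$. By construction, $s$ is adjacent to all of $X_h\cup\{u_h\}$ for every $h\neq i$. Consequently $N_F[x]$ contains $A$ and all sets $P(a_h)$, and so
\[N_F[x]\cup N_F[a_h]\supseteq N_F[A]\qquad\text{for every }h\in[r].\]
Exactly $z$ vertices lie outside $N_F[A]$, so $x\neq a_h$ by~\eqref{e-vertex}. Then $\{x,a_h\}$ is a frame, and (F1) forces equality in the displayed inclusion. Thus $A\cup\{x\}$ is a frame of size $r+1$ with $|Z(A\cup\{x\})|=z$. This contradicts (F2).
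\end{cproof}

Let $e\in\Ec$ and $i\in\{1,2\}$. The set $\varphi(S_{i,e})$ is contained in $N_F[a_{3-i}]$, which has at most $\Delta+1$ vertices. So some $s\in S_{i,e}$ is touched. Its bag is connected and thus contains a neighbor of $s$. By Claim~\ref{c-bag}, this neighbor lies in $e$. Since $S_1$ is complete to $S_2$, Claim~\ref{c-bag} also shows that no bag meets both $S_1$ and $S_2$. Let $Q_1$ consist of the elements of $Q$ whose bag meets $S_1$, and let $Q_2=Q\setminus Q_1$. Then every $e\in\Ec$ meets both $Q_1$ and $Q_2$.
\end{proof}

\subsection{Polynomial-Time Algorithm for Identification to Subclasses of Chordal Graphs}

We use an algorithm of Feder and Hell. We recall the argument because we need $H$ to be part of the input.

\begin{proposition}[\cite{FH98}]\label{p-list}
Given a graph $G$, a chordal graph $H$, and for each $v\in V(G)$ a list $L(v)\subseteq V(H)$ that induces a connected subgraph, one can decide in polynomial time whether there is a reflexive homomorphism $\varphi$ from $G$ to $H$ with $\varphi(v)\in L(v)$ for all $v$.
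\end{proposition}

\begin{proof}
Let $x$ be a simplicial vertex of $H$. A list that properly contains $\{x\}$ contains a neighbor $y$ of $x$, and $N_H[x]\subseteq N_H[y]$. So we may remove $x$ from every such list, and the list stays connected. Now delete from $G$ the vertices with list $\{x\}$, and restrict the lists of their remaining neighbors to neighbors of $x$. A restricted list is a clique, so it is empty or connected. Reject if some list is empty, accept if no vertex of $G$ is left, and otherwise continue with $H-x$.
\end{proof}

As in the algorithm of Vikas~\cite{Vi04} for a fixed chordal target, we guess preimages of edges and then extend. Here the target may be large, so we must show that a bounded number of guesses is enough.

\begin{theorem}\label{t-poly}
Let $\Hc$ be a contraction-closed class of chordal graphs of bounded degree. Then \Id{} is solvable in polynomial time on connected graphs.
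\end{theorem}

\begin{proof}
Let $\Delta\geq2$ bound the degrees, and let $H\in\Hc$ be connected. Every spanning tree of $H$ has at most $\Delta$ leaves, as otherwise contracting its non-leaf vertices would give a vertex of degree more than $\Delta$. In particular, at most $\Delta$ vertices of $H$ have degree at most~$1$. Let $D$ be a maximal set of vertices of degree at least~$3$ at pairwise distance at least~$3$. The edges incident with $D$ form a forest, which extends to a spanning tree with at least $|D|$ leaves. So $|D|\leq\Delta$, and by maximality at most $\Delta(\Delta^2+1)$ vertices have degree at least~$3$.

Hence there is a finite set of graphs $B$ such that every connected member of $\Hc$ is a subdivision of one of them. Describe a subdivision of $B$ by the vector in $\mathbb{N}^{E(B)}$ that counts the new vertices on each edge. As $\Hc$ is closed under contraction, the vectors that give members of $\Hc$ form a downward closed set. By Dickson's lemma, its complement has finitely many minimal elements, and we build these into the algorithm. We can thus list the connected graphs in $\Hc$ with between $n-k$ and $n$ vertices in polynomial time.

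It remains to test whether the connected graph $G$ can be identified to a listed graph $H$. We may assume that $H\neq K_1$. Then we need a reflexive homomorphism from $G$ to $H$ that \emph{covers} every edge of $H$, that is, maps some edge of $G$ onto it. Let $R$ be the set of edges of $H$ that lie in a triangle or have an end of degree~$1$. Unless $H=K_3$, every triangle has a vertex of degree at least~$3$. So $|R|$ is bounded in terms of $\Delta$.

As $H$ is chordal, every edge $e\notin R$ is a bridge. Each component of $H-e$ contains a triangle or is a tree on at least two vertices, so it contains an edge of $R$. Since $G$ is connected, a reflexive homomorphism that covers $R$ must therefore cover $e$ as well. We try all $n^{O(|R|)}$ ways of choosing, for each $xy\in R$, adjacent vertices of $G$ to be mapped to $x$ and $y$. For each consistent choice we apply Proposition~\ref{p-list}, with singleton lists for the chosen vertices and the list $V(H)$ for all others.
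\end{proof}

\section{Contraction and Identification to Classes of Bounded Clique Number}\label{s-star}

Throughout this section, $\Hc$ is a closed class of unbounded degree with $K_r\notin\Hc$ for some $r$. By Lemma~\ref{l-closed}, $\Hc$ contains all stars, so $r\geq3$. Moreover, no connected graph in $\Hc$, and hence no graph in $\Hc^-$, has a clique of size $r$.

\subsection{Algorithmic Lower Bound}

\begin{theorem}\label{t-star}
Let $\Hc$ be a closed class of unbounded degree that does not contain all complete graphs. Then \Con{} and \Id{} are \NP-hard.
\end{theorem}

\begin{proof}
We use Proposition~\ref{p-is} with $\varepsilon=1/(r+1)$. Let $X$ be a graph on $N$ vertices. As $(r-1)\varepsilon<1-\varepsilon$, we may assume that $N$ is so large that $(N^\varepsilon+1)^{r-1}\leq N^{1-\varepsilon}$. Let $p=\lceil N^{1-\varepsilon}\rceil$, $G=X^+$ and $k=N-p$.

If $X$ has an independent set of size $p$, we contract its other $k$ vertices into the universal vertex. This gives a star, which is in $\Hc$.

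Suppose that $\alpha(X)\leq N^\varepsilon$, and let $H$ be obtained from $G$ by at most $k$ identifications. Then $H$ has more than $p$ vertices. By Observation~\ref{o-basic}, it is connected and $\alpha(H)\leq N^\varepsilon$. By Proposition~\ref{p-ramsey}, it has a clique of size $r$. Hence $H\notin\Hc$.
\end{proof}

\subsection{Lower Bound for the Dual Parameterization}

In the parameterized setting we replace the approximation gap by an extremal choice of the target. The use of cores is borrowed from Grohe's work on homomorphism problems~\cite{Gr07}.

\begin{theorem}\label{t-w1}
Let $\Hc$ be a decidable closed class of unbounded degree that does not contain all complete graphs. Then \Con{} and \Id{} are \W{1}-hard when parameterized by $n-k$.
\end{theorem}

\begin{proof}
We reduce from \textsc{Multicolored Clique}. Given a graph $X$ and a partition of $V(X)$ into non-empty sets $V_1,\ldots,V_\ell$ with $\ell\geq2$, it asks for a clique with one vertex in each $V_i$. It is \W{1}-hard when parameterized by $\ell$ (see~\cite{CFK15}).

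Let $p=\ell^{r-1}$, and let $\Gc$ consist of the complements of the $p$-vertex graphs in $\Hc^-$. Up to isomorphism, $\Gc$ is finite and computable from $\ell$, and it contains $K_p$. Choose $D\in\Gc$ minimal in the homomorphism order, so that $D'\in\Gc$ and $D'\to D$ imply $D\to D'$. Let $C$ be a core of $D$, and fix a homomorphism $\gamma\colon D\to C$. By Proposition~\ref{p-ramsey}, $D$ has a clique of size $\ell$. Hence $C$ has a clique $\{c_1,\ldots,c_\ell\}$.

For $x\in V(D)$, let $L(x)=V_i$ if $\gamma(x)=c_i$, and let $L(x)=\{*\}$ if there is no such $i$. Let $Y$ be the graph whose vertices are the pairs $(x,v)$ with $x\in V(D)$ and $v\in L(x)$. Two pairs $(x,v)$ and $(y,w)$ are adjacent if $xy\in E(D)$ and, in addition, $vw\in E(X)$ or $*\in\{v,w\}$. The map $\pi(x,v)=x$ is a homomorphism $Y\to D$. Set $G=(\overline{Y})^+$ and $k=|V(Y)|-p$, so that $n-k=p+1$.

Suppose that $v_1,\ldots,v_\ell$ is a multicolored clique, with $v_i\in V_i$. For each $x\in V(D)$, select $(x,v_i)$ if $\gamma(x)=c_i$, and $(x,*)$ otherwise. Adjacent vertices of $D$ have distinct images under $\gamma$, so the selected pairs induce a copy of $D$ in $Y$. Contracting the other $k$ vertices of $Y$ into the added universal vertex of $G$ gives $(\overline{D})^+\in\Hc$.

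Conversely, suppose that at most $k$ identifications turn $G$ into $H\in\Hc$. Let $F$ be obtained from $H$ by deleting the vertex whose bag contains the added universal vertex. Then $F\in\Hc^-$, and $F$ has at least $p$ vertices. Let $D'$ be the complement of a $p$-vertex induced subgraph of $F$. Then $D'\in\Gc$ by Lemma~\ref{l-closed}(i), and $D'\to Y$ by Observation~\ref{o-basic}(iii). Hence $D'\to D$, and so $D\to D'$.

Composing $C\to D\to D'\to Y$ gives a homomorphism $\beta\colon C\to Y$. As $C$ is a core, $\gamma\circ\pi\circ\beta$ is an automorphism of $C$. After composing $\beta$ with its inverse, we may assume that it is the identity. Then $\beta(c_i)=(x_i,v_i)$ with $\gamma(x_i)=c_i$, so $v_i\in V_i$. The vertices $\beta(c_i)$ are pairwise adjacent in $Y$, and thus $v_1,\ldots,v_\ell$ is a multicolored clique of $X$.
\end{proof}

\section{Contraction and Identification to Classes Containing All Complete Graphs}\label{s-clique}

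By Lemma~\ref{l-closed}(iii), a closed class has unbounded clique number if and only if it contains all complete graphs.

\subsection{Algorithmic Lower Bounds}

We distinguish whether or not $\Hc$ contains every graph with a universal vertex. If it does not, we work in the complement. The graph $Y$ below is a variant of the construction of Lewis and Yannakakis~\cite{LY80}. In $\overline{Y}$, contracting two vertices from different components of $Y$ gives a universal vertex, and this will be as good as deleting both. No identification can do better, since it touches only two vertices.

\begin{theorem}\label{t-clique}
Let $\Hc$ be a closed class that contains all complete graphs, but not all graphs with a universal vertex. Then \Con{} and \Id{} are \NP-hard.
\end{theorem}

\begin{proof}
Let $\Gc$ be the class of complements of graphs in $\Hc^-$. It is hereditary by Lemma~\ref{l-closed}(i). It contains all edgeless graphs, but not all graphs.

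The \emph{width} of a graph is the least $s\geq0$ such that every component $C$ has a vertex $c$, its \emph{center}, for which all components of $C-c$ have at most $s$ vertices. The graphs of width~$0$ are the edgeless ones. Fix a graph $J\notin\Gc$ of minimum width $s\geq1$, together with centers that attain this width. Then every graph of width less than $s$ is in $\Gc$. Let $h=|V(J)|$.

A \emph{petal} of a component $C$ of $J$ is a subgraph induced by its center $c$ and one component of $C-c$. In each petal we fix a neighbor $d$ of $c$. The vertices of the petal other than $c$ and $d$ are \emph{inner}, and there are at most $s-1$ of them.

We reduce from \textsc{Vertex Cover}~\cite{GJ79}. Let $(X,\ell)$ be an instance with $1\leq\ell\leq|V(X)|$. Orient the edges of $X$ arbitrarily, and put $N=2h(\ell+1)$. Construct a graph $Y_0$ as follows.
\begin{itemize}
\item For each $u\in V(X)$, create an independent set $V_u$ of $N$ \emph{main} vertices.
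\item For each arc $(u,v)$ of $X$ and all $u'\in V_u$ and $v'\in V_v$, add the edge $u'v'$. Attach to this edge a copy of every petal of $J$, with $c=u'$, $d=v'$ and new inner vertices.
\end{itemize}
Let $Y$ be the disjoint union of $N$ copies of $Y_0$. Set $G=(\overline{Y})^+$ and $k=\ell N^2/2$.

Suppose that $X$ has a vertex cover $T$ of size at most $\ell$. We may assume that $|T|=\ell$. Let $S$ be the union of the sets $V_u$ with $u\in T$ over all copies of $Y_0$, so $|S|=2k$. Every attached petal has at least one of its two main vertices in $S$. Hence each component of $Y-S$ contains at most one main vertex. Deleting the main vertices leaves components on at most $s-1$ vertices. So the graph $Y'$ obtained from $Y-S$ by adding $k$ isolated vertices has width less than $s$, and $Y'\in\Gc$.

Since $N$ is even, we can pair up the copies of $Y_0$. Each vertex of $S$ is adjacent in $G$ to its counterpart in the paired copy, and the two have no common non-neighbor. Contracting these $k$ disjoint edges produces $k$ universal vertices. The result is $(\overline{Y'})^+$, which is in $\Hc$.

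Now suppose that every vertex cover of $X$ has more than $\ell$ vertices, and let $H$ be obtained from $G$ by at most $k$ identifications. Mark every touched main vertex. For every touched inner vertex, mark the main vertex that plays the role of $c$ in its petal. At most $2k=\ell N^2$ vertices are marked.

Call a copy of $Y_0$ \emph{good} if there is an arc $(u,v)$ such that, in this copy, both $V_u$ and $V_v$ have at least $h$ unmarked vertices. In a copy that is not good, the vertices $u$ for which $V_u$ has fewer than $h$ unmarked vertices form a vertex cover of $X$. So such a copy has at least $(\ell+1)(N-h)$ marked vertices. If fewer than $h$ copies were good, the number of marked vertices would be at least
\[(\ell+1)(N-h)^2>(\ell+1)N^2-2h(\ell+1)N=\ell N^2.\]
Hence at least $h$ copies are good.

Assign a different good copy to each component $C$ of $J$, and let $(u,v)$ be an arc that makes this copy good. Choose an unmarked $u'\in V_u$. For each petal of $C$, choose a different unmarked $v'\in V_v$ and take the copy of that petal attached to $u'v'$. These petals and $u'$ contain no touched vertex, and they induce a copy of $C$ in $Y$. So $Y$ has an induced copy of $J$ on untouched vertices. By Observation~\ref{o-basic}, $H=F^+$ for a graph $F$ such that $J$ is an induced subgraph of $\overline{F}$. As $\Gc$ is hereditary, $\overline{F}\notin\Gc$. Hence $H\notin\Hc$.
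\end{proof}

The remaining case includes, for example, the connected graphs of diameter at most $d$ for any $d\geq2$. In the next two proofs we glue copies of an obstruction at a common root, and let the root absorb the sets of a cover. Related constructions appear in~\cite{AH83,CG13,CS23,LMS13}.

\begin{theorem}\label{t-univ}
Let $\Hc$ be a contraction-closed class that contains all graphs with a universal vertex, but not all connected graphs. Then \Con{} and \Id{} are \NP-hard.
\end{theorem}

\begin{proof}
For a connected graph $F$ and a vertex $\rho$ of $F$, let $s(F,\rho)$ be the largest number of vertices in a component of $F-N_F[\rho]$, or $0$ if $\rho$ is universal. Choose a connected graph $J\notin\Hc$ and a vertex $\rho$ of $J$ such that $s=s(J,\rho)$ is minimum. Then $s\geq1$. Let $C_1,\ldots,C_t$ be the components of $J-N_J[\rho]$. As $J$ is connected, for each $i\in[t]$ there is an edge $y_iz_i$ such that $y_i$ is adjacent to $\rho$ and $z_i\in V(C_i)$. The vertices $y_i$ need not be distinct.

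We use Proposition~\ref{p-sc} with $c=2t$. Given a family $\mathcal{S}$ of sets and an integer $\ell$, put $k=t\ell$ and construct $G$ as follows.
\begin{itemize}
\item For each element of the universe, take $2k+1$ copies of $J$. All copies, over all elements, share the vertex $\rho$ and are otherwise disjoint.
\item For each $A\in\mathcal{S}$ and $i\in[t]$, add a vertex $q_{A,i}$. Make it adjacent to $\rho$, and to $y_i$ and $z_i$ in every copy that belongs to an element of $A$.
\end{itemize}

Suppose that at most $\ell$ sets cover the universe. Contract $\rho q_{A,i}$ for all sets $A$ in the cover and all $i\in[t]$, and keep the name $\rho$ for the merged vertex. This takes at most $k$ contractions. In the resulting connected graph $H$, the vertex $\rho$ is adjacent to every copy of every $z_i$. So each component of $H-N_H[\rho]$ lies within a copy of some $C_i-z_i$. Hence $s(H,\rho)<s$, and therefore $H\in\Hc$.

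Now suppose that every cover has more than $2t\ell=2k$ sets, and let $H$ be obtained from $G$ by at most $k$ identifications. At most $2k$ sets $A$ have a touched vertex $q_{A,i}$, so some element $\omega$ lies in none of them. Among the $2k+1$ copies that belong to $\omega$, there is a copy $J'$ with no touched vertex except possibly $\rho$.

We define a $J$-witness structure of $G$. Put each vertex of $J'$ in its own bag. Add each $q_{A,i}$ with $\omega\in A$ to the bag of $y_i$. Add all remaining vertices to the bag of $\rho$. All bags are connected. An edge between distinct bags is either an edge of $J'$ or incident with some $q_{A,i}$ with $\omega\in A$. In the second case it joins the bag of $y_i$ to that of $z_i$ or $\rho$, and $y_i$ is adjacent to both in $J$. So this is indeed a $J$-witness structure.

All touched vertices lie in the bag of $\rho$. Hence the identifications turn this structure into a $J$-witness structure of $H$ with connected bags. So $H$ can be contracted to $J$, and thus $H\notin\Hc$.
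\end{proof}

We turn to the parameter $k$. A class is \emph{closed under gluing along cliques} if it contains the union of any two of its members whose common vertices form a non-empty clique in both. The class of chordal graphs satisfies all assumptions of the next theorem. For \emph{contraction} to chordal graphs, the conclusion is due to Cai and Guo~\cite{CG13} and to Lokshtanov, Misra and Saurabh~\cite{LMS13}.

\begin{theorem}\label{t-w2}
Let $\Hc$ be a non-trivial hereditary class that is closed under adding a universal vertex and under gluing along cliques. Then \Con{} and \Id{} are \W{2}-hard when parameterized by $k$.
\end{theorem}

\begin{proof}
Note that $\Hc$ contains all complete graphs. Let $J\notin\Hc$ have the fewest vertices, and let $\rho\in V(J)$, so that $J-\rho\in\Hc$. We reduce from \textsc{Set Cover}, which is \W{2}-hard when parameterized by the solution size $k$ (see~\cite{CFK15}). We may assume that every element lies in some set.

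For each element, take $2k+1$ copies of $J$, with all copies sharing $\rho$ as before. For each set $A$, add a vertex $q_A$ adjacent to all vertices of the copies that belong to elements of $A$. Make $\rho$ and the vertices $q_A$ into a clique. Call this graph $G$.

Given a cover of size at most $k$, contract $\rho q_A$ for every set $A$ in it. Then $\rho$ becomes universal. Let $K$ be the clique formed by $\rho$ and the remaining vertices $q_A$. Each copy of $J-\rho$ is now complete to a non-empty subset of $K$ and has no other outside neighbors. Together with this subset, it induces a graph obtained from $J-\rho$ by adding universal vertices. Gluing these graphs to $K$ one at a time shows that the whole graph is in $\Hc$.

Conversely, suppose that at most $k$ identifications turn $G$ into $H\in\Hc$. The bag of $\rho$ contains at most $k$ vertices $q_A$. Suppose that the corresponding sets miss an element $\omega$. Some copy $J'$ that belongs to $\omega$ has no touched vertex except possibly $\rho$. No vertex in the bag of $\rho$, other than $\rho$ itself, has a neighbor in $J'-\rho$. So $J$ is an induced subgraph of $H$, a contradiction. Hence these sets form a cover.
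\end{proof}

\subsection{FPT Algorithm for the Dual Parameterization}

The matching and star arguments in the next proof are those of~\cite{GMP26}.

\begin{theorem}\label{t-fpt}
Let $\Hc$ be a decidable closed class that contains all complete graphs. Then \Id{} on connected graphs is \FPT{} when parameterized by $p=n-k$.
\end{theorem}

\begin{proof}
We must decide whether $G$ can be identified to a graph in $\Hc$ with at least $p$ vertices. We may assume that $p\geq2$. Compute a maximal matching. If it has at least $\binom{p}{2}$ edges, assign a different one to each edge $xy$ of $K_p$, and put its ends in $W(x)$ and $W(y)$. Placing the other vertices arbitrarily gives a $K_p$-witness structure, so we accept. Otherwise the ends of the matching form a vertex cover $S$ with $1\leq|S|<p^2$.

Suppose that $\Hc$ contains all stars. As $G$ is connected, identifying $S$ to one vertex gives a star. So we accept if $n\geq p^2+p$, and use brute force otherwise.

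Now suppose that $K_{1,t}\notin\Hc$ for some $t\geq2$, and put $q=tp^2$. We claim that if there is a solution $H$, then there is one with at most $q$ vertices. If $\Hc$ is closed under contraction, we contract the connected graph $H$ to exactly $p$ vertices. If $\Hc$ is hereditary, consider the fewer than $p^2$ vertices of $H$ whose bags meet $S$. They form a vertex cover of $H$, and each has at most $t-1$ neighbors outside this cover. As $H$ is connected, $|V(H)|\leq q$.

While more than $q$ vertices of $G-S$ have the same neighborhood, delete one of them. This does not change which graphs on at most $q$ vertices $G$ can be identified to. Indeed, in any witness structure for such a graph, two of these vertices share a bag, so one is redundant. Conversely, the deleted vertex can be put in the bag of another vertex with the same neighborhood. At most $p^2+q2^{p^2}$ vertices remain. We try all partitions of them into at least $p$ and at most $q$ bags, and test each resulting graph for membership in $\Hc$.
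\end{proof}

We can now deduce the two theorems stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{t-main} and~\ref{t-id}]
Let $\Hc$ be a non-trivial closed class. If it has bounded degree, then Theorem~\ref{t-deg} gives Theorem~\ref{t-main}, and Theorem~\ref{t-poly} gives Theorem~\ref{t-id}(b).

Suppose that $\Hc$ has unbounded degree. If it misses a complete graph, apply Theorem~\ref{t-star}. If it contains all complete graphs but misses a graph with a universal vertex, apply Theorem~\ref{t-clique}. Otherwise it contains $F^+$ for every graph $F$. Being non-trivial, it is then not hereditary, so it is closed under contraction and Theorem~\ref{t-univ} applies. In each case both problems are \NP-hard on connected graphs. This proves Theorem~\ref{t-main} and Theorem~\ref{t-id}(a). Theorem~\ref{t-id}(c) follows from Theorems~\ref{t-w1} and~\ref{t-fpt}.
\end{proof}

\section{Future Work}\label{s-future}

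Theorem~\ref{t-main} settles the classical complexity of contraction to every non-trivial closed class. For identification, Theorem~\ref{t-id} leaves the classes of bounded degree that contain non-chordal graphs or are not closed under contraction. The former lead to questions about compaction, and identification to a fixed cycle of length at least~$4$ is already \NP-complete~\cite{Vi02}.

Our two algorithms assume a connected input. Some further condition on $\Hc$ is needed to remove this assumption, because a contraction-closed class may restrict the number of components arbitrarily. It would also be interesting to know which classes in Theorem~\ref{t-fpt} admit a polynomial kernel, as those studied in~\cite{GMP26} do.

For the parameter $k$, Theorem~\ref{t-w2} gives only a sufficient condition for hardness. A natural next step is to classify the classes with one forbidden induced subgraph; see~\cite{CG13,CS23,LMS13} for partial results on contraction. Finally, is there a non-trivial closed class for which the minimum number of contractions has a polynomial-time approximation scheme?

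\end{document}
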